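# Large-order behavior of cumulant expansions for inclusive neutron scattering from a Bose liquid

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-order behavior of the cumulant expansions used to analyze large-$q$ neutron scattering from liquid $^4$He. We treat the exact $N$-boson ground state at any density, for interactions with a repulsive core $r^{-\nu}$, $\nu>3$. The results are uniform in $N$ and hold for the infinite liquid. With $\gamma=\nu/(\nu-2)$, the cumulants of the momentum distribution have factorial growth of exact order $(k!)^{\gamma}$, and those of the Final State Interaction (FSI) of exact order $(k!)^{2\gamma}/q^k$. Both series thus diverge for every nonzero recoil length and every $q$. The FSI divergence is due to a wing $\exp(-B\omega^{1/2-1/\nu})$ of the response, for which we bound $B$ from both sides. We also obtain the exact exponent with which the best polynomial fits converge.

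## I. Introduction

We discuss three related properties of the incoherent response of a Bose liquid: the growth of its moments, its far wing, and the convergence of the cumulant expansions from which the momentum distribution $n(p)$ and FSI parameters are extracted.

At large momentum transfer $q$, the Fourier transform of the response is written as an asymptotic part times an FSI factor, both functions of the recoil length $s$ [1]. Sears [2] and Glyde [3] developed expansions of these functions in powers of $s$. Glyde's cumulant form permits fits to data without a dynamical theory.

Rinat, Taragin, Mazzanti and Polls (RTMP) [4] compared such fits with dynamical calculations. The fits reproduced $n(p)$, but gave at most about 60% of the calculated leading FSI coefficient. RTMP attributed this to truncation at fifth or sixth order. They regarded the full series as equivalent to the exact FSI phase, and left open at what order the two would agree.

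Later analyses [5] have combined Monte Carlo momentum distributions with calculated FSI [6], which bypasses the question. Its answer depends on the tails of the response. Power-law tails were derived by Wong [7] and, for zero-range forces, by Hofmann and Zwerger [8]. For helium, the tail of $n(p)$ has been related to a two-body function through a short-range factorization tested by Monte Carlo [9]. For a single coordinate in a steep potential, Landau's quasi-classical rule estimates the relevant matrix elements [10]. We know of no determination of the large-order behavior for a many-body ground state.

We prove below that, for Lennard-Jones and similar interactions, no order suffices. The FSI series has zero radius of convergence, and its factorial order is exactly twice that of the series for $n(p)$. No trial function, binary collision approximation or eikonal approximation is used.

Section II defines the response and states the bounds on its moments and wing. Section III proves the upper bounds and Section IV the lower bounds. In Section V we apply them to cumulant series and to fits, and treat separately the bounded potential used by RTMP.

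## II. Description of the linear response and its moments

We set $\hbar=M=1$. Consider $N$ atoms in a periodic cube of side $L$, at arbitrary fixed density $\rho=N/L^3$, with $N$ larger than some $N_0(V,\rho)$. The interaction is a finite sum

$$V(r)=g\,r^{-\nu}+\sum_i g_i\,r^{-\nu_i},\qquad g>0,\quad 3<\nu_i<\nu ,\quad \nu>3, \tag{1}$$

with $g_i$ of either sign. With $V_L$ the sum of $V$ over periodic images,

$$H_N=\tfrac12\sum_j p_j^2+\mathcal V,\qquad \mathcal V=\sum_{i<j}V_L(\mathbf r_i-\mathbf r_j). \tag{2}$$

The operator is defined by its quadratic form, without a symmetry constraint. Its normalized ground state $\Psi$ is unique and positive away from collisions. It is therefore the Bose ground state and has the symmetries of the cube. We write $D=H_N-E_N\ge0$.

Take $\mathbf q$ along $z$, with $q$ a positive multiple of $2\pi/L$. The incoherent response $S(q,\omega)\,d\omega$ is the spectral measure of $D$ in the state $\Phi=e^{iqz_1}\Psi$. The reduced response is $\phi(q,y)=qS(q,\omega)$, with $y=\omega/q-q/2$. Let $p_z$ refer to atom 1. Since $e^{-iqz_1}De^{iqz_1}=D+qp_z+q^2/2$,

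$$\tilde\phi(q,s)=\int dy\,e^{-iys}\phi(q,y)=\langle\Psi|e^{-isQ}|\Psi\rangle,\qquad Q=p_z+D/q. \tag{3}$$

The asymptotic part is $\tilde F_0(s)=\langle\Psi|e^{-isp_z}|\Psi\rangle$, the transform of the distribution $F_0(y)$ of $p_z$.

By the *infinite liquid* we mean any weak limit of $\phi$ and $F_0$ as $N\to\infty$, with $q$ tending to a positive value. Unless indicated otherwise, $c$ and $C$ denote positive constants that depend only on $V$ and $\rho$. We put

$$\gamma=\frac{\nu}{\nu-2},\qquad \theta=\frac1{2\gamma}=\frac12-\frac1\nu . \tag{4}$$

**Theorem 1.** For every $N$ and for the infinite liquid, for all $q$ and all integers $k\ge1$,

$$c\,k^\gamma\le\langle p_z^{2k}\rangle^{1/2k}\le C\,k^\gamma,\qquad \langle y^{2k}\rangle^{1/2k}\le C\Big(k^\gamma+\frac{k^{2\gamma}}q\Big). \tag{5}$$

It suffices to prove this for finite $N$, because uniform bounds on all moments imply their convergence along any weak limit. The Chebyshev and Paley–Zygmund inequalities turn (5) into tail bounds. For $P\ge1$,

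$$e^{-CP^{1/\gamma}}\le\int_{|y|>P}F_0\,dy\le Ce^{-cP^{1/\gamma}},\qquad
\int_{|y|>P}\phi\,dy\le Ce^{-c\min\{P^{1/\gamma},\,(qP)^\theta\}}. \tag{6}$$

The next theorem shows that the slower decay allowed by (6) is really present.

**Theorem 2.** For every $N$ and for the infinite liquid, and for every $q$,

$$\int dy\;e^{B(q|y|)^\theta}\phi(q,y)=\infty\qquad\text{for all } B>B_*, \tag{7}$$

where

$$B_*=2g^{1/\nu}\int_0^\infty dx\,\Big[x^{-\nu/2}-(x^{-\nu}-1)_+^{1/2}\Big]
=\frac{\sqrt\pi\;\Gamma(\frac12+\frac1\nu)}{\theta\,\Gamma(\frac1\nu)}\;g^{1/\nu}. \tag{8}$$

By (6), the integral in (7) is finite for $B<c$. The constant $B_*$ is the one that Landau's rule [10] gives for an isolated pair. It depends on neither the density nor the subleading terms in (1). For the Lennard-Jones potential, $\gamma=6/5$, $\theta=5/12$ and $B_*\approx0.57\,g^{1/12}$.

We shall repeatedly use, for real weights $\xi$, the identity

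$$\langle\xi u|D|\xi u\rangle={\rm Re}\,\langle\xi^2u|Du\rangle+\tfrac12\big\||\nabla\xi|\,u\big\|^2 . \tag{9}$$

Integrations by parts are justified as follows. At fixed $N$ one has $H_N\ge c\,d_{\min}^{-\nu}-C_N$, where $d_{\min}$ is the smallest pair distance. Agmon's estimate [11] bounds every eigenfunction in $L^2$ with weight $\exp(\epsilon\,d_{\min}^{1-\nu/2})$ for small $\epsilon$. Interior elliptic estimates on balls of radius $d_{\min}^{\nu/2}$ then show that eigenfunctions are smooth and vanish to infinite order at collisions. Differentiation and multiplication by derivatives of $V_L$ preserve this property.

## III. Dynamical bounds on the moments

We first collect three input elements.

**a) The interaction.** Let $\nu_0$ be the smallest exponent in (1), and let $|\mathbf x|$ denote distance in the periodic box. Define

$$J(\mathbf x)=\sum_{\mathbf n\in\mathbb Z^3}\big(1+\|\mathbf x+\mathbf nL\|^2\big)^{-\nu_0/2},\qquad
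U=J+\sum_{\mathbf n\in\mathbb Z^3}\|\mathbf x+\mathbf nL\|^{-\nu},\qquad \varrho=1+\frac1{|\mathbf x|},$$

with $\|\cdot\|$ here the Euclidean length. Analyticity and homogeneity of the powers in (1) give

$$V_L\ge cU-CJ,\quad |\partial^\alpha V_L|\le C^{|\alpha|+1}|\alpha|!\,U\varrho^{|\alpha|},\quad |\nabla U|\le CU\varrho,\quad \varrho^\nu\le C(1+U). \tag{10}$$

**b) Local weights.** Divide the box into equal cubic cells of side between 1 and 2. Label them by their centers $\mathbf b$, and let $n_b$ be the number of atoms in a cell. For a set $Z$ of cells put

$$w(\mathbf x)=c_0\sum_{\mathbf b\in Z}J(\mathbf x-\mathbf b),$$

with $c_0$ so small that $w\le\frac12$ for every $Z$. Since $\nu_0>3$, $J$ is summable over cells and $J*J\le CJ$. Hence

- $|\nabla w|\le Cw$, and $w\ge c$ on the cells of $Z$;
- $\sum_{\mathbf b}w(\mathbf b)\le C|Z|$, and $\sum_{\mathbf b'}w(\mathbf b')J(\mathbf b-\mathbf b')\le Cw(\mathbf b)$.

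Write $w_i=w(\mathbf r_i)$, $U_{ij}=U(\mathbf r_i-\mathbf r_j)$, and so on, and let $U_w=\sum_{i\ne j}w_iU_{ij}$. For every $\eta>0$,

$$\sum_jw_j+\sum_{i\ne j}w_iJ_{ij}\le C\sum_{\mathbf b}w(\mathbf b)\,n_b^2\le\eta\,U_w+C_\eta|Z|. \tag{11}$$

The first inequality uses $2n_bn_{b'}\le n_b^2+n_{b'}^2$. The second is a superstability estimate [12]. Cut a cell into subcells of side $\delta$. At least $c\delta^3n_b^2-n_b$ ordered pairs share a subcell, and each has $U_{ij}\ge c\delta^{-\nu}$. Thus $n_b^2\le C\delta^{\nu-3}\sum_{i\ne j\in b}U_{ij}+C\delta^{-6}$, and $\nu>3$.

**c) The insertion energy.** For $n<N$ atoms in the same box, $E_{n+1}-E_n\le C$.

To see this, fix a Lipschitz function $\zeta$ that rises from 0 on $[0,1]$ to 1 on $[2,\infty)$. Multiply the $n$-atom ground state by $\zeta(\min_j|\mathbf x-\mathbf r_j|/\delta)$, where $\mathbf x$ is the added atom and $\frac{4\pi}3\rho(2\delta)^3=\frac12$. The squared norm is at least $L^3/2$. By (9) and the integrability of $V$ outside $r=\delta$, the unnormalized excess energy is at most $Cn$.

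These elements imply that the excitation energy controls the local energy.

**Lemma 1.** For $n\le N$ and every $Z$,

$$H_n-E_n\ge c\Big(\sum_j\mathbf p_j\cdot w_j\mathbf p_j+U_w\Big)-C|Z| . \tag{12}$$

*Proof.* For each subset $\mathcal A$ of the atoms let

$$\Theta_{\mathcal A}=\prod_{j\in\mathcal A}w_j^{1/2}\prod_{j\notin\mathcal A}(1-w_j)^{1/2},$$

so that $\sum_{\mathcal A}\Theta_{\mathcal A}^2=1$. The IMS localization formula [13] gives $H_n\ge\sum_{\mathcal A}\Theta_{\mathcal A}H_n\Theta_{\mathcal A}-C\sum_jw_j$.

In each term, bound the Hamiltonian of the atoms outside $\mathcal A$ from below by $E_{n-|\mathcal A|}\ge E_n-C|\mathcal A|$. Keep the kinetic energy of the atoms in $\mathcal A$ and all pairs that meet $\mathcal A$. Summing over $\mathcal A$,

$$H_n-E_n\ge\tfrac14\sum_j\mathbf p_j\cdot w_j\mathbf p_j+\sum_{i<j}(w_i+w_j-w_iw_j)V_{L,ij}-C\sum_jw_j .$$

The pair weight lies between $(w_i+w_j)/2$ and $w_i+w_j$. Now use (10), and (11) with small $\eta$. ∎

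Take for $Z$ the cell containing a given point $\mathbf x$. Then (11) and (12) give, for every $\lambda>0$,

$$H_n-E_n\ge\lambda\sum_jJ(\mathbf x-\mathbf r_j)-C_\lambda . \tag{13}$$

Fix $r_0<1$ such that on $(0,r_0]$ the potential decreases and exceeds $gr^{-\nu}/2$. Let $d=\min_{j\ge2}|\mathbf r_1-\mathbf r_j|$. Applying (13) to atoms $2,\dots,N$ with $\mathbf x=\mathbf r_1$, and using c), we obtain

$$D\ge V(d)\,\mathbb 1_{d<r_0}+\sum_{j\ge2}J_{1j}-C_0 . \tag{14}$$

We next bound high derivatives of $\Psi$, by a weighted version of the induction used for analytic regularity [14]. For an integer $k\ge1$ and a large constant $A$ put

$$\Lambda=Ak^{2\gamma},\qquad \mathcal U=\Lambda+U_{w^3},\qquad \mathcal U_1=\Lambda+U_w\ge\mathcal U,$$

$$|\nabla_w^lu|^2=\sum_{j_1,\dots,j_l}(w_{j_1}\cdots w_{j_l})^8\,|\nabla_{j_1}\cdots\nabla_{j_l}u|^2 .$$

Note that $k=A^{-\theta}\Lambda^\theta$.

**Lemma 2.** If $A$ is large enough, then for $|Z|\le k+1$, real $a\ge0$ and $2a+l\le6k$,

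$$\big\|\mathcal U^a\,|\nabla_w^l\Psi|\big\|\le C^k\Lambda^{a+l/2}. \tag{15}$$

*Proof.* We need two pointwise bounds, with constants independent of $A$:

$$|\nabla\ln\mathcal U|^2\le C\Lambda^{-2\theta}\mathcal U_1,\qquad |\nabla_w^i\mathcal V|\le C^i\,i!\;\mathcal U^{1+i/\nu}\quad(i\ge1). \tag{16}$$

For the first, (10) gives $|\nabla\mathcal U|\le C\sum w_i^3U_{ij}\varrho_{ij}$ and $\varrho_{ij}^\nu\le C\mathcal U_1/w_i$. By Hölder's inequality,

$$\sum w_i^{3-1/\nu}U_{ij}\le\mathcal U^{1-1/(2\nu)}\,\mathcal U_1^{1/(2\nu)}.$$

Hence $|\nabla\ln\mathcal U|^2\le C\mathcal U_1^{3/\nu}\Lambda^{-1/\nu}$. This implies the claim, since $\mathcal U_1\ge\Lambda$ and $\nu>3$.

For the second, a pair contributes at most $C^ii!\,w_j^{4i}U\varrho^i$, where $w_j$ is the larger of its two weights. Use $\varrho^\nu\le C\mathcal U/w_j^3$ and $4i-3i/\nu\ge3$.

Now let $u$ be a Cartesian component of $\nabla_{j_1}\cdots\nabla_{j_l}\Psi$, and take $\xi=\mathcal U^a(w_{j_1}\cdots w_{j_l})^4$. Since $a,l\le6k$, (16) gives

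$$|\nabla\ln\xi|^2\le CA^{-2\theta}\mathcal U_1 .$$

Insert (12) on the left of (9) and add $c\Lambda\|\xi u\|^2$ to both sides. For large $A$, all terms containing $\nabla\xi$ are absorbed by $c\langle\xi u|\mathcal U_1|\xi u\rangle$.

Differentiating $D\Psi=0$ expresses $Du$ through Leibniz terms in which $i\ge1$ derivatives act on $\mathcal V$. Sum over components and use (16), the Schwarz inequality, and $\binom li\,i!\,\Lambda^{i/\nu-i/2}\le(6A^{-\theta})^i$. For $I(a,l)=\Lambda^{-a-l/2}\|\mathcal U^a|\nabla_w^l\Psi|\|$ the result is

$$I(a+\tfrac12,l)^2+I(a,l+1)^2\le C\,I(a,l)^2+C\,I(a+\tfrac12,l)\sum_{i=1}^l(CA^{-\theta})^i\,I(a+\tfrac12+\tfrac i\nu,\,l-i), \tag{17}$$

with $C$ independent of $A$.

Call $2a+l$ the order of $I(a,l)$, and let $I_t$ be the supremum over orders up to $t$. It is finite, and $I_0=1$. The terms in the sum have lower order than those on the left, and $I$ increases with $a$. For large $A$, (17) therefore gives $I_t\le CI_{t-1}+\frac12I_t$ for $t=1,\dots,6k$. Hence $I_t\le(2C)^t$. ∎

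**Proof of the upper bounds in Theorem 1.** We have $\langle y^{2k}\rangle=\|Q^k\Psi\|^2$. Because $D\Psi=0$,

$$Q^k\Psi=O_k\Psi,\qquad O_0=1,\qquad O_{n+1}=p_zO_n+[H_N,O_n]/q .$$

The commutators remove the extensive part of $H_N$. We count the resulting terms much as one does for lattice systems [15].

Call a *tree term* an operator

$$T=\sum_{j_1,\dots,j_m}\Delta\;\prod_{t=1}^m(\partial^{\alpha_t}V_L)(\mathbf r_{j_{\pi(t)}}-\mathbf r_{j_t})\;\partial_1\cdots\partial_l . \tag{18}$$

Here $j_0=1$, $\pi(t)<t$ and $j_t\ne j_{\pi(t)}$. Each of $\partial_1,\dots,\partial_l$ is a Cartesian derivative with respect to one of the atoms $j_0,\dots,j_m$. The coefficient $\Delta$ depends only on which labels coincide, and $|\Delta|\le1$. With $|\alpha|=\sum_t|\alpha_t|$, assign to $T$ the *size*

$$\Lambda^{m+|\alpha|/\nu+l/2}\prod_t|\alpha_t|!\,. \tag{19}$$

The size of a sum of tree terms is the sum of their sizes.

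Each step of the recursion raises $m$ and $l$ by at most 1, and $m+|\alpha|+l$ by at most 2. Up to step $k$, sizes change as follows.

1. An additional derivative acting on $\Psi$ multiplies the size by $\Lambda^{1/2}$. One acting on the product of potentials multiplies it by at most $(|\alpha|+m)\Lambda^{1/\nu}\le Ck\Lambda^{1/\nu}\le C\Lambda^{1/2}$. Thus $p_zT$ costs a factor $C\Lambda^{1/2}$.

2. The commutator with the kinetic energy contains two derivatives with respect to the same atom, at least one of them on a potential. That atom therefore already carries a label, and the cost is $C\Lambda$.

3. In the commutator with $\mathcal V$, a subset of $i\ge1$ of the $l$ derivatives acts on $\mathcal V$. The first of them selects a labeled atom, whose partner becomes $j_{m+1}$. The others supply factors $0,\pm1$. The cost is at most $\Lambda\sum_{i\ge1}\binom li\,i!\,\Lambda^{-i\theta}\le\Lambda\sum_{i\ge1}A^{-i\theta}\le\Lambda$.

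Hence $O_k$ has size at most $[C(\Lambda^{1/2}+\Lambda/q)]^k$. It remains to show that $\|T\Psi\|$ is at most $C^k$ times (19).

Let $T_i$ be the term (18) with root $j_0=i$. By Bose symmetry, and because there are at most $L^3$ cells,

$$\|T\Psi\|^2=\frac1N\sum_i\|T_i\Psi\|^2\le\frac1\rho\max_{\mathbf b_0}\Big\|\sum_{i\in\mathbf b_0}|T_i\Psi|\Big\|^2 .$$

Split the label sums according to the cells $\mathbf b_t$ that contain the atoms $j_t$, and take $Z=\{\mathbf b_0,\dots,\mathbf b_m\}$. For cells in $Z$ one has $n_b^2\le C\mathcal U$, and by (10)

$$\sum_{i\in\mathbf b,\;j\in\mathbf b',\;i\ne j}|\partial^{\alpha_t}V_L(\mathbf r_i-\mathbf r_j)|\le C^{|\alpha_t|+1}|\alpha_t|!\;J(\mathbf b-\mathbf b')\,\mathcal U^{1+|\alpha_t|/\nu}.$$

For equal or adjacent cells this follows from $\varrho^\nu\le C\mathcal U$. For other cells it follows from $n_bn_{b'}\le C\mathcal U$.

The sum over labels is at most $n_{b_0}$ times the product of these pair sums, and $|\partial_1\cdots\partial_l\Psi|\le C^l|\nabla_w^l\Psi|$. Apply Lemma 2 with $a=m+|\alpha|/\nu+\frac12$, for which $2a+l\le6k$. Then sum over $\mathbf b_m,\dots,\mathbf b_1$ in turn. Each sum of $J$ is bounded by $C$, and the extra factor $\Lambda^{1/2}$ is at most $C^k$.

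This proves the bound on $\langle y^{2k}\rangle$. The case $m=0$ gives the upper bound on $\langle p_z^{2k}\rangle$. ∎

Since $d^{-\nu}\le C\mathcal U$ when atom 1 lies in $Z$, the same argument gives

$$\big\|d^{-2}|\nabla_1^k\Psi|\big\|\le C^kk^{\gamma k}. \tag{20}$$

## IV. The far wing of the response

The proof of Theorem 2 compares rates of vanishing inside the core. Every state of bounded energy vanishes at least at the tunneling rate, whereas the gradient of $\Psi$ vanishes slightly more slowly. The gradient must therefore contain sufficiently large components of high energy.

Define the tunneling action

$$\sigma(r)=\int_r^{r_0}\sqrt{V(t)}\,dt\quad(r<r_0),\qquad \sigma(r)=0\quad(r\ge r_0),$$

and its truncation $\sigma_\epsilon(r)=\sigma(\max\{r,\epsilon\})$.

**Lemma 3.** Let $B>B_*$ and $\omega\ge0$. Every $u$ in the spectral subspace $D\le\omega$ satisfies

$$\|e^{\sigma(d)}u\|\le C_B\,e^{B\omega^\theta/2}\|u\| . \tag{21}$$

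*Proof.* Put $\omega'=\omega+C_0+1$, and let

$$\psi(r)=\int_{\max\{r,\epsilon\}}^{r_0}(V-\omega')_+^{1/2}\,dt\quad(r<r_0),\qquad \psi(r)=0\quad(r\ge r_0).$$

Only two atoms enter $d$ at a time, so $|\nabla d|^2=2$ and $\frac12|\nabla\psi(d)|^2\le(V(d)-\omega')_+\mathbb 1_{d<r_0}$. Also $\psi(d)=0$ unless $d<r_0$ and $V(d)>\omega'$. Equations (9) and (14) then give

$${\rm Re}\,\langle e^{2\psi}u|Du\rangle\ge(\omega+1)\|e^\psi u\|^2-\omega'\|u\|^2 .$$

Let $K$ be the maximum of $\|e^\psi u\|$ over unit vectors of the subspace. On this subspace $D$ has norm at most $\omega$, so the left side is at most $\omega K^2$. Taking the maximizing $u$ gives $K^2\le\omega'$.

Finally,

$$\sigma_\epsilon-\psi\le\int_0^{r_0}\big[V^{1/2}-(V-\omega')_+^{1/2}\big]dt=\big(\tfrac12B_*+o(1)\big)\,\omega^\theta\qquad(\omega\to\infty).$$

The asymptotic form follows from the substitution $t=(g/\omega')^{1/\nu}x$ and dominated convergence, with majorant $C\min\{x^{\nu/2},x^{-\nu/2}\}$. Now let $\epsilon\to0$. ∎

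We need a matching lower bound on $\Psi$. Its form is the familiar short-range correlation factor [9,16], which we here have to derive uniformly in $N$.

Write $\mathbf r_{1,2}=\mathbf R\pm r\mathbf e/2$ with $|\mathbf e|=1$, and let $X$ denote the remaining coordinates. Let $\Psi_r(\mathbf e,\mathbf R,X)$ be the wave function at separation $r$. For a small constant $a_0<r_0$ define

$$f(r)^2=(N-1)\int d\mathbf e\,d\mathbf R\int_{|\mathbf r_j-\mathbf R|\ge a_0/4,\ j\ge3}dX\;\Psi_r^2 . \tag{22}$$

For $r<a_0/8$, atoms 1 and 2 are each other's nearest neighbors on this domain. Thus $r^2f^2$ is a lower bound on the probability density of $d$.

**Lemma 4.** One can choose $a_0$ so that, for $0<r<a_0/8$,

$$r^2f(r)^2\ge c\,V(r)^{-1/2}e^{-2\sigma(r)} . \tag{23}$$

*Proof.* We select a reference function at one separation and then follow the pair inward.

*Selection of a pair.* Atoms whose nearest neighbor is farther than $a_1$ are centers of disjoint balls of radius $a_1/2$. Hence ${\rm Prob}(d>a_1)\le\frac12$ if $\pi\rho a_1^3=12$. We take $L>10a_1$.

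By (14), ${\rm Prob}(d<a_0)\le Ca_0^\nu$. An atom is the nearest neighbor of at most 12 atoms within distance $a_1$. So for small $a_0$ the following event has probability at least $\frac14$: $d\le a_1$, and neither atom 1 nor its nearest neighbor has any atom within $a_0$.

On that event, consider the point at distance $t$ from the neighbor on the segment joining the pair. Its distance from any third atom is at least $\max\{t,a_0-t\}\ge a_0/2$.

Let $\ell$ be the distance from the segment $[\mathbf r_1,\mathbf r_2]$ to the nearest third atom. Put $\chi=\zeta(4\ell/a_0)$, and let $G_a$ be $\chi\Psi$ at separation $a$. We have shown that

$$(N-1)\int_{a_0}^{a_1}\|G_a\|^2a^2\,da\ge\tfrac14 .$$

*Energy of the reference function.* In pair coordinates,

$$D=-\Delta_{\mathbf r}-\tfrac14\Delta_{\mathbf R}+V_L(\mathbf r)+W+H_{N-2}-E_N,$$

where $W$ couples the pair to the other atoms. On the support of $G_a$, for $a\le2a_1$ and any separation $r\le a$, one has $|W|\le C\sum_{j\ge3}J(\mathbf R-\mathbf r_j)$. By (13) and c), this bound is at most $\frac12(H_{N-2}-E_N+C_1)$ for a suitable $C_1$. Define

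$$\mathcal E[G]=\|\nabla_{\mathbf e}G\|^2+\|\nabla_{\mathbf R}G\|^2+\langle G|H_{N-2}-E_N+C_1|G\rangle\ge0 .$$

Use (9) with $u=\Psi$. Take for $\xi$ the product of $\chi$ and a cutoff in $r$ that equals 1 on $[a_0,a_1]$ and vanishes outside $[a_0/2,2a_1]$. Both $\xi$ and $\nabla\xi$ are bounded, and (14) gives $(N-1)\,{\rm Prob}(r\le2a_1)\le C$. Therefore

$$(N-1)\int_{a_0}^{a_1}\mathcal E[G_a]\,a^2\,da\le C .$$

Combining the two integrals, there is an $a\in[a_0,a_1]$ with

$$(N-1)\|G_a\|^2\ge c+c\,(N-1)\,\mathcal E[G_a].$$

Cut $G_a$ off near collisions among the atoms $X$. This changes both sides arbitrarily little. The normalized function $G=G_a/\|G_a\|$ then has $\mathcal E[G]\le C$.

*Inward continuation.* We use the logarithmic substitution familiar from Harnack inequalities [17]. For $0<r\le a$ let

$$h(r)=\int G^2\ln(\Psi_r/G).$$

Since $G\le\Psi_a/\|G_a\|$, we have $(N-1)e^{2h(a)}\ge c$. Jensen's inequality gives $f(r)^2\ge(N-1)e^{2h(r)}$.

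Divide $D\Psi=0$ by $\Psi$, multiply by $G^2$, and integrate at fixed $r$. Write $v=\ln\Psi_r$. In each of the variables $\mathbf e,\mathbf R,X$,

$$\int G^2\big(\Delta v+|\nabla v|^2\big)\ge-\int|\nabla G|^2 ,$$

while $\int G^2(\partial_rv)^2\ge h'^2$. Hence $h''+2h'/r+h'^2\le V+C/r^2$. For $F=re^h$ this reads

$$F''\le(V+C/r^2)F\qquad\text{on }(0,a], \tag{24}$$

where we enlarge $C$ so that $V+C/r^2>0$.

Let $\kappa$ be a smooth positive function equal to $\sqrt V$ on $(0,r_0]$. Put $\kappa_0=\kappa-\kappa'/(2\kappa)$. Then $\kappa_0^2+\kappa_0'=V+O(r^{-2})$ on $(0,a_1]$.

Set $\kappa_1=\kappa_0+C'r^{\nu/2-2}$. In $\kappa_1^2+\kappa_1'$, the term linear in $C'$ exceeds $cC'r^{-2}$ near $r=0$, and the quadratic term dominates elsewhere. For large $C'$ we thus have $\kappa_1^2+\kappa_1'\ge V+C/r^2$.

The function $F_1=\exp(-\int_r^a\kappa_1)$ therefore satisfies (24) with the inequality reversed. It tends to 0 at the origin and equals 1 at $a$. The difference $F-F(a)F_1$ cannot have a negative interior minimum, so $F\ge F(a)F_1$. Since $r^{\nu/2-2}$ is integrable, $F_1\ge c\,\kappa^{-1/2}e^{-\sigma}$. This gives (23). ∎

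**Proof of the lower bound in Theorem 1.** Integrate (23) over $[\epsilon/2,\epsilon]$ with $\epsilon=a_0k^{1-\gamma}/8$. There $\sigma\le Ck$, so

$$\|d^{-k-1}\Psi\|\ge c^kk^{(\gamma-1)k}.$$

At fixed $\mathbf r_2,\dots,\mathbf r_N$, the region in which a given atom is nearest to $\mathbf r_1$ is star-shaped about that atom. Along each ray, Hardy's inequality for functions vanishing to infinite order at 0 reads

$$\int_0^Tt^{2-2j}|u|^2dt\le(j-\tfrac32)^{-2}\int_0^Tt^{4-2j}|u'|^2dt\qquad(j\ge2).$$

Using it for $j=k+1,\dots,2$ gives $\|d^{-1}|\nabla_1^k\Psi|\|\ge c^kk^{\gamma k}$.

Now $\|d^{-1}u\|^2\le\|d^{-2}u\|\,\|u\|$. Together with (20), this yields $\|\nabla_1^k\Psi\|\ge c^kk^{\gamma k}$. Finally, cubic symmetry gives $\langle p_z^{2k}\rangle\ge3^{-k}\|\nabla_1^k\Psi\|^2$. ∎

**Proof of Theorem 2.** We first show that, uniformly in $N$ and for small $\epsilon$,

$$\|e^{\sigma_\epsilon(d)}p_z\Psi\|^2\ge c\ln(1/\epsilon). \tag{25}$$

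The domain in (22) does not depend on $r$, and $|\partial_r\Psi_r|^2\le\frac12(|\nabla_1\Psi|^2+|\nabla_2\Psi|^2)$. Exchange symmetry and cubic symmetry give

$$\int_\epsilon^{a_0/8}e^{2\sigma}t^2f'^2\,dt\le3\,\|e^{\sigma_\epsilon(d)}p_z\Psi\|^2 .$$

Lemma 3 with $u=\Psi$ gives $\int_0^{a_0/8}e^{2\sigma}t^2f^2dt\le C$. Hence $[r/4,r/2]$ contains a point at which $f\le Cr^{-3/2}e^{-\sigma(r/2)}$. By (23), this is less than $f(r)/2$ for all $r$ below a fixed constant.

Moreover, $\sigma(t)-\sigma(r)\ge(r-t)\sqrt{V(r)}$ for $t<r$. The Schwarz inequality then gives

$$\tfrac14f(r)^2\le\int_{r/4}^rt^{-2}e^{-2\sigma}dt\int_{r/4}^re^{2\sigma}t^2f'^2dt\le\frac{8\,e^{-2\sigma(r)}}{r^2\sqrt{V(r)}}\int_{r/4}^re^{2\sigma}t^2f'^2dt .$$

By (23), the last integral is at least $c$. Summing over disjoint intervals $[r/4,r]$ proves (25).

Next, $(D-q^2/2)\Phi=q\,e^{iqz_1}p_z\Psi$. Decompose $\Phi$ into unit energy intervals, and let $S_n$ be the weight of $S(q,\omega)$ on $[n-1,n]$. For any $B'>B_*$, Lemma 3 gives

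$$q\,\|e^{\sigma_\epsilon(d)}p_z\Psi\|\le\sum_{n\ge1}\Big(n+\frac{q^2}2\Big)\min\Big\{e^{\sigma(\epsilon)},\;C_{B'}e^{B'n^\theta/2}\Big\}\,S_n^{1/2}. \tag{26}$$

Suppose the integral in (7) were finite for some $B>B_*$. Then $S_n\le{\rm const}\cdot e^{-Bn^\theta}$. With $B_*<B'<B$, the right side of (26) is bounded independently of $\epsilon$. This contradicts (25).

For the infinite liquid, first let $N\to\infty$ in (26) at fixed $\epsilon$. The uniform tail bound (6) permits dominated convergence. Also, $\limsup_NS_n$ does not exceed the limiting weight of the closed interval $[n-1,n]$. The same contradiction follows as $\epsilon\to0$. ∎

## V. Cumulant expansions of the response

We use the notation of Refs. [3,4]. The FSI phase is defined by $\tilde\phi=\tilde F_0\,e^{\tilde\Omega}$, and the formal expansions are

$$\ln\tilde F_0(s)\sim\sum_k\frac{(-is)^k}{k!}\bar\alpha_k,\qquad
\tilde\Omega(q,s)\sim\sum_k\frac{(-is)^k}{k!}\bar\beta_k(q). \tag{27}$$

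The cumulants of the full response are $\bar\mu_k=\bar\alpha_k+\bar\beta_k$. By Theorem 1 they all exist, also for the infinite liquid. We measure the growth of a sequence $x_k$ by

$$\tau_a[x]=\limsup_{k\to\infty}\big(|x_k|/k!^{\,a}\big)^{1/k}. \tag{28}$$

**Theorem 3.** For every $N$ and for the infinite liquid, and for every $q$,

$$c\le\tau_\gamma[\bar\alpha]\le C,\qquad
\frac{(\theta B_*)^{-2\gamma}}q\le\tau_{2\gamma}[\bar\beta(q)]\le\frac Cq . \tag{29}$$

In particular, both series (27) have unbounded terms for every $s\ne0$.

*Proof.* For $a>1$, moments and cumulants have the same $\tau_a$. To see this, give a formal series $u=\sum_{k\ge1}u_ks^k$ the norm $\|u\|=\sum_k|u_k|\,t^{-k}k!^{1-a}$. For positive integers $k_i$ one has $j!\,k_1!\cdots k_j!\le(k_1+\dots+k_j)!$. Therefore $\|u^j\|\le\|u\|^j/j!^{\,a-1}$, and both $e^u-1$ and $\ln(1+u)$ have finite norm whenever $u$ does. This holds for every $t>0$.

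Theorem 1 now gives the bounds on $\tau_\gamma[\bar\alpha]$, and also $\tau_{2\gamma}[\bar\mu]\le C/q$.

Suppose $\tau_{2\gamma}[\bar\mu]<\tau$. Then $\langle y^k\rangle\le{\rm const}\cdot\tau^kk!^{1/\theta}$. Apply Chebyshev's inequality with an even $k$ near $(P/\tau)^\theta$. Up to powers of $P$, the weight of $|y|>P$ is at most $\exp[-(P/\tau)^\theta/\theta]$. Theorem 2 then requires $1/[\theta(q\tau)^\theta]\le B_*$, which is the lower bound in (29) for $\bar\mu$.

Finally $\tau_{2\gamma}[\bar\alpha]=0$, so $\bar\beta$ and $\bar\mu$ have the same $\tau_{2\gamma}$. ∎

A fit need not use the Taylor coefficients, so we also ask how well an arbitrary polynomial can perform. Let $[-s_0,s_0]$ be an interval on which $\tilde F_0$ and $\tilde\phi$ do not vanish. Since $\langle y\rangle=0$ and $\langle y^2\rangle=\langle p_z^2\rangle$, the condition $s_0^2\langle p_z^2\rangle\le1$ suffices. Let $e_n[u]$ be the smallest uniform error on this interval of any polynomial of degree $n$.

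**Theorem 4.** With constants that may depend on $q$, $s_0$ and the state,

$$e_n[\ln\tilde F_0]\le Ce^{-cn^{1/\gamma}},\qquad e_n[\tilde\Omega]\le Ce^{-cn^{1/(2\gamma)}}. \tag{30}$$

Neither exponent can be improved. In particular, for every $B>B_*$ there are infinitely many $n$ for which

$$e_n[\tilde\Omega]\ge\exp\big[-B\,(qn/s_0)^\theta\big]. \tag{31}$$

*Proof.* The $k$th derivatives of $\tilde F_0$ and $\tilde\phi$ are bounded by $\langle|p_z|^k\rangle$ and $\langle|y|^k\rangle$. Apply the norm estimate of the preceding proof to their Taylor series at each point of the interval. The derivatives of $\ln\tilde F_0$ and $\tilde\Omega$ are then bounded by $C^{k+1}k!^{\gamma}$ and $C^{k+1}k!^{2\gamma}$ respectively.

Jackson's theorem [18] states that $e_n[u]\le(Cs_0/n)^k\max|u^{(k)}|$ for $n\ge2k$. Optimizing over $k$ gives (30).

Suppose (31) fails for all large $n$, and put $b=B(q/s_0)^\theta$. Write $\tilde\Omega$ as the telescoping sum of its best approximants. Their successive differences are $O(e^{-bn^\theta})$.

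A polynomial $P$ of degree $n$ obeys V. A. Markov's coefficient bound $|P^{(k)}(0)|\le(n/s_0)^k\max|P|$ [18]. The series may be differentiated termwise, since derivatives on the whole interval cost only powers of $n$. For any $b'<b$,

$$|\bar\beta_k|\le{\rm const}\cdot\sum_n(n/s_0)^ke^{-bn^\theta}\le{\rm const}\cdot s_0^{-k}(\theta b')^{-k/\theta}\,k!^{1/\theta}.$$

Thus $\tau_{2\gamma}[\bar\beta]\le(\theta B)^{-2\gamma}/q$, contradicting (29). The same argument with $1/\gamma$ in place of $\theta$ shows that the first exponent in (30) is sharp. ∎

For the Lennard-Jones potential, the $k$th root of the $k$th term in (27) has an envelope $|s|k^{1/5}$ for the asymptotic part and $|s|k^{7/5}/q$ for the FSI part. The first divergence is very mild and the second is not.

Fits do converge. To guarantee an error $\eta$, however, one needs a degree of order $(\ln1/\eta)^{6/5}$ for $\ln\tilde F_0$, and of order the square of this, $(\ln1/\eta)^{12/5}$, for $\tilde\Omega$. This agrees qualitatively with the observation of RTMP that a sixth-order expansion represents the density matrix adequately, while that of the FSI phase fails beyond about 1 Å.

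We conclude this Section with the potential of Aziz et al. [19], which RTMP used. It is bounded and Lipschitz, and so not of the form (1). Its dispersion terms are multiplied by $\exp[-(r_D/r-1)^2]$ for $r<r_D$ and by 1 for $r\ge r_D$. Consequently $V''$ jumps at $r_D$.

**Proposition.** For this potential, $\bar\beta_6(q)=+\infty$ for every $q$, every finite $N\ge2$ and $L>2r_D$.

*Proof.* Elliptic regularity makes $\Psi$ strictly positive, of class $C^2$, and an element of the Sobolev space $H^3$. In particular $\bar\alpha_6$ is finite. The domain of $Q$ is $H^2$, and

$$Q^2\Psi=-\partial_{z_1}^2\Psi+\frac iq\,(\partial_{z_1}\mathcal V)\,\Psi .$$

If $\langle y^6\rangle$ were finite, this function would lie in $H^2$, and so would its imaginary part. Dividing by $\Psi$ would give $\partial_{z_1}\mathcal V\in H^2$. But at generic points of the surface $|\mathbf r_1-\mathbf r_2|=r_D$, the normal derivative of $\partial_{z_1}\mathcal V$ jumps. This is a contradiction. ∎

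The infinity is an artifact of the junction in that parametrization, and it need not affect the leading term of $\bar\beta_6$ in $1/q$. It does show that, in a finite box, the exact cumulant series for this potential stops before sixth order.

## VI. Summary and conclusions

We have studied the moments, the far wing and the cumulants of the incoherent response of the exact Bose ground state, for interactions with an inverse-power core.

The integrated tail of the momentum distribution has the stretched-exponential exponent $1-2/\nu$, with bounds from both sides. At any finite $q$, FSI produce a heavier wing with half that exponent. The critical constant of this wing lies between a positive number and the explicit two-body value $B_*$, at every density and for the infinite liquid.

For these interactions this settles the question of order raised by RTMP. The Taylor form of the FSI phase does not converge on any interval, however large $q$ is. Freely fitted polynomials converge, with an exponent exactly half of that for the momentum distribution.

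The results are restricted to $T=0$ and to the incoherent part of the response. Theorem 2 is an integral statement, not a lower bound at each frequency, and we have not proved that the critical constant equals $B_*$. The constants $c$ and $C$ have not been evaluated. The theorems therefore fix the large-order behavior, but not the numerical bias of a particular low-order fit to data.

## References

1. H. A. Gersch, L. J. Rodriguez and P. N. Smith, Phys. Rev. A **5**, 1547 (1972); H. A. Gersch and L. J. Rodriguez, Phys. Rev. A **8**, 905 (1973).
2. V. F. Sears, Phys. Rev. B **30**, 44 (1984).
3. H. R. Glyde, Phys. Rev. B **50**, 6726 (1994).
4. A. S. Rinat, M. F. Taragin, F. Mazzanti and A. Polls, Phys. Rev. B **57**, 5347 (1998).
5. T. R. Prisk et al., J. Low Temp. Phys. **189**, 158 (2017); arXiv:1703.03018.
6. C. Carraro and S. E. Koonin, Phys. Rev. Lett. **65**, 2792 (1990).
7. V. K. Wong, Phys. Lett. A **61**, 454 (1977).
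8. J. Hofmann and W. Zwerger, Phys. Rev. X **7**, 011022 (2017).
9. B. Bazak, M. Valiente and N. Barnea, Phys. Rev. A **101**, 010501(R) (2020).
10. L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §51.
11. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
12. D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
13. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
14. C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).
15. D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, Phys. Rev. X **9**, 041017 (2019).
16. W. L. McMillan, Phys. Rev. **138**, A442 (1965).
17. J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).
18. I. P. Natanson, *Constructive Function Theory*, Vol. I (Ungar, 1964).
19. R. A. Aziz, V. P. S. Nain, J. S. Carley, W. L. Taylor and G. T. McConville, J. Chem. Phys. **70**, 4330 (1979).
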